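\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem0}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[Cubic hypersurfaces]{Prym and Jacobian constructions for the cohomology of a cubic hypersurface}
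\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By projecting a smooth cubic hypersurface $X$ from a line, Izadi described its primitive cohomology as a Prym Hodge structure. We replace the line by a linear subspace of dimension $k$, keeping integer coefficients. For odd $k$ this gives a Prym construction on a variety of dimension $\dim X-k-1$. For even $k$ the kernel and the factor $2$ of the Prym construction both disappear. As a consequence, the primitive cohomology of every smooth cubic of dimension at least $5$ embeds isometrically, as a Hodge structure, in the cohomology of a rational variety of the same dimension.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}
\medskip

The intermediate jacobian of a smooth cubic threefold is a Prym variety, by a theorem of Mumford, but it is not a product of jacobians. The second fact is the reason why the threefold is irrational \cite{CG}. Izadi \cite{I} extended the first fact to smooth cubics $X\subset\bP^n$ of any dimension $m=n-1\geq4$. The lines which meet a general line of $X$ form, after desingularization, a variety of dimension $m-2$ with an involution $i$. She proved that the Abel--Jacobi map $\psi$ sends the primitive cohomology of this variety onto the primitive cohomology $H^m(X,\bZ)^0$, that its kernel consists of the invariant classes, and that
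\[
\psi(a).\psi(a')=a.i^*a'-a.a'.
\]
Thus $H^m(X,\bZ)^0$ is realized in dimension $m-2$ with its form multiplied by $-2$. Shen \cite{S1} replaced the line by a general rational curve of degree $e$, obtaining the same dimension and the factor $-2e$. The case of fourfolds was refined in \cite{S2} and \cite{H}.

Our purpose is to lower the dimension and to remove the factor $2$.

Let $\Lambda\subset X$ be a linear subspace of dimension $k\geq1$, and put
\[
r=\lceil k/2\rceil,\qquad d=m-2r.
\]
The blow up $Y$ of $X$ along $\Lambda$ is fibered in quadrics of dimension $k$ over $\bP^{n-k-1}$. We call $\Lambda$ {\em transverse} if, for each $c$, the scheme of quadrics of corank exactly $c$ is empty or smooth of codimension $\binom{c+1}2$. Let $Q$ be the discriminant hypersurface if $k$ is odd, and $\bP^{n-k-1}$ itself if $k$ is even. In both cases $\dim Q=d$, and the two families of $r$-planes in a quadric define a double cover $\pi:S\to Q$ with involution $i$. Let $S'\to S$ be any equivariant projective desingularization which is an isomorphism over the smooth locus. Its primitive cohomology is introduced in Definition \ref{defprim}.

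\begin{theorem0}\label{main}
Suppose that $\Lambda$ is transverse and $n\geq2k+2$. There is a surjective morphism of Hodge structures of type $(r,r)$
\[
\psi:H^d(S',\bZ)^0\lra H^m(X,\bZ)^0
\]
with the following properties.
\begin{enumerate}
\item If $k$ is odd, the kernel of $\psi$ is the $i$-invariant part, and
\[
\psi(a).\psi(a')=(-1)^r(a.a'-a.i^*a').
\]
\item If $k$ is even, $\psi$ is an isomorphism, and
\[
\psi(a).\psi(a')=(-1)^r\,a.a'.
\]
\end{enumerate}
\end{theorem0}

The case $k=1$ is Izadi's theorem, up to the convention for primitive classes. Her theorem applies to all smooth cubics, so we need transverse subspaces in special cubics as well as in general ones.

\begin{theorem0}\label{exist}
A smooth cubic $X\subset\bP^n$ contains a transverse subspace of dimension $k$ in each of the following cases:
\begin{enumerate}
\item $X$ is arbitrary and $n\geq k+\binom{k+2}2$;
\item $X$ is arbitrary, $k=2$ and $n=7$;
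\item $X$ is general and $(k+1)(n-k)\geq\binom{k+3}3$.
\end{enumerate}
\end{theorem0}

The inequality in (3) is exactly the condition for a general cubic to contain a $k$-plane \cite{DM}. Hence the drop in dimension, which was $2$, becomes about $\sqrt{2n}$ for every smooth cubic and about $\sqrt{6n}$ for a general one. For example, a general cubic sevenfold has a Prym construction on a double cover of a septic threefold. No smaller dimension is possible there, since $h^{5,2}\neq0$.

Every smooth cubic of dimension at least $6$ has a transverse plane. This fails for the Fermat fivefold, but a separate study of fivefolds gives

\begin{theorem0}\label{rational}
Let $X$ be any smooth cubic of dimension $m\geq5$. There are a smooth projective $T$ of pure dimension $m-2$ and a morphism of Hodge structures $\phi:H^m(X,\bZ)^0\to H^{m-2}(T,\bZ)/\tors$ of type $(-1,-1)$ such that $\phi(x).\phi(x')=-x.x'$. Consequently $H^m(X,\bZ)^0$ embeds isometrically, as a Hodge structure, in $H^m(Z,\bZ)/\tors$ for some smooth projective rational variety $Z$ of dimension $m$.
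\end{theorem0}

For $m=3$ this statement is false \cite{CG}. For odd $m\geq5$ it makes $H^m(X,\bZ)$ an orthogonal direct summand of the cohomology of a rational variety, so the direct analogue of the Clemens--Griffiths obstruction vanishes. We do not settle the case $m=4$. Nor do we claim that $\phi$ is induced by a cycle with integer coefficients.

The proofs rest on a result about quadric bundles $f:Y\to B$ in general, where now $m=\dim Y$. Call $f$ {\em admissible} if the fibers of corank $c$ occur in codimension greater than $c$ for all $c\geq2$. Codimension at least $c$ is automatic when $Y$ is smooth. Let $\zeta$ be the relative hyperplane class, and set
\[
I=\sum_{j=0}^{r-1}\zeta^j.f^*H^{m-2j}(B,\bZ)\subset H^m(Y,\bZ),\qquad
H(Y/B)=I^\perp/\text{radical}.
\]
If $m$ is odd and $B$ is a projective space, $H(Y/B)$ is just $H^m(Y,\bZ)/\tors$. Let $\cL$ be the sign local system of $S\to Q$.

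\begin{theorem0}\label{bundle}
Let $f:Y\to B$ be an admissible quadric bundle of relative dimension $k$, with $Y$ and $B$ smooth and projective and $H^*(B,\bZ)$ torsion-free. There is an isomorphism of Hodge structures of type $(r,r)$
\[
\begin{array}{rcll}
IH^d(Q,\cL)/\tors&\lra&H(Y/B)&\text{ if $k$ is odd},\\[2pt]
IH^d(S,\bZ)/\tors&\lra&H(Y/B)&\text{ if $k$ is even}.
\end{array}
\]
The form of $H(Y/B)$ pulls back to $(-1)^ra.a'$ in the first case and to $a.(i^*)^ra'$ in the second.
\end{theorem0}

For $B=\bP^2$ and $k$ odd this is Beauville's theorem \cite{B} in the case of a smooth discriminant. Even relative dimension over $\bP^2$ goes back to Voisin \cite{V1} and Laszlo \cite{L}. Conic bundles over $\bP^3$ are studied in \cite{S2}, and bundles with fibers of corank at most one in \cite{LZ}. The closest result is due to Nagel \cite{N}, following Terasoma \cite{T}. He expresses the variable cohomology of a transverse family of quadrics through the intersection cohomology of $S$, with {\em rational} coefficients. We take from him the use of intersection cohomology. The new points in Theorem \ref{bundle} are the integral structure and the weaker hypothesis. The discriminants of projections of cubics from linear subspaces are studied in \cite{C}.

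The paper is arranged as follows. In Section 1 we extend the notion of a line of first type to linear subspaces and prove parts (1) and (3) of Theorem \ref{exist}. Section 2 treats planes in sixfolds and fivefolds. In Section 3 we prove Theorem \ref{bundle}, and show that admissibility is necessary for the underlying statement about sheaves. In Section 4 we prove Theorems \ref{main} and \ref{rational}. Surjectivity is obtained there from vanishing cycles, by the method of Clemens and Letizia which is also used in \cite{S1}.

\bigskip
\begin{center}{\sc Notation and Conventions}\end{center}
\medskip

We work over $\bC$. Cohomology has integer coefficients unless others are shown. We write $\bP^n=\bP(V)$, and $G$ denotes both an equation of $X$ and the associated symmetric trilinear form.

A {\em quadric bundle} of relative dimension $k$ over a smooth projective variety $B$ of dimension $b$ is a smooth divisor $Y\subset\bP(E)$ defined by a quadratic form $q$, with values in a line bundle, on a vector bundle $E$ of rank $k+2$. The projection $f:Y\to B$ need not be flat, and $m=b+k$. We put $N_t=\ker q_t$ and $\Delta_c=\{t\in B:\dim N_t\geq c\}$. The derivative of $q$ gives a map
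\[
\kappa_t:T_tB\lra\Sym^2N_t^*.
\]
Smoothness of $Y$ means that the image of each $\kappa_t$ has no base point. Since $\kappa_t$ kills the directions along which the corank is constant, $\codim\Delta_c\geq c$. The bundle is {\em transverse} if every $\kappa_t$ is onto, and {\em admissible} if $\codim\Delta_c>c$ for all $c\geq2$. A transverse bundle is admissible. Near a point of $\Delta_1\setminus\Delta_2$ we can write
\begin{equation}\label{local}
q=x_1^2+\dots+x_{k+1}^2+sx_0^2,
\end{equation}
where $s$ is one of a system of local analytic coordinates on $B$.

For even $k$ put $Q=B$ and $Q^\circ=B\setminus\Delta_1$. For odd $k$ put $Q=\Delta_1$ and $Q^\circ=\Delta_1\setminus\Delta_2$. The families of $r$-planes in the fibers form an \'etale double cover of $Q^\circ$, and $\pi:S\to Q$ is the normalization of $Q$ in this cover. By (\ref{local}), $S$ is smooth away from $\pi^{-1}(\Delta_2)$. On $Q^\circ$ we set $\cL=\pi_*\bZ/\bZ$, with the pairing for which a local generator has square $1$.

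Intersection complexes are taken for the middle perversity. The complex $IC_Q(\cL)$ is the unique extension of $\cL[d]$ whose restrictions $\iota^*$ and $\iota^!$ to each boundary stratum $\iota:\Sigma\to Q$ lie in degrees $<-\dim\Sigma$ and $>-\dim\Sigma$ respectively (\cite{BBD}, 2.1.9). We write $\bD$ for Verdier duality.

\section{Linear subspaces of first type}

For a nonzero subspace $U\subset V$ let
\[
J(U)=\{G(v,\cdot,\cdot)|_U:v\in V\},\qquad \bT(U)=\{v\in V:G(v,U,U)=0\}.
\]
Then $J(U)\cong V/\bT(U)$, and $J(U)\subset\Sym^2U^*$ has no base point because $X$ is smooth. We call $U$ {\em isotropic} if $\bP(U)\subset X$, or equivalently if $U\subset\bT(U)$.

\begin{definition}
An isotropic subspace $U$ is of {\em first type} if $J(U)=\Sym^2U^*$.
\end{definition}

For lines this is the notion of \cite{CG}, and the remaining lines are said to be of second type. Points of $X$ are of first type, and the property passes to subspaces.

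Let $\cT$ be the kernel of the surjection $V\otimes\cO_{\bP^n}(1)\to\cO_{\bP^n}(3)$ given by the partial derivatives of $G$. For isotropic $U$ put
\[
D(U)=H^0(\bP(U),\cT)=\{u\in\Hom(U,V):G(x,x,u(x))=0\text{ for all }x\in U\}.
\]
This space contains $\Hom(U,\bT(U))$, and $D(U)/\End(U)$ is the tangent space at $U$ to the Fano scheme. The defining sequence of $\cT$ shows that $U$ is of first type if and only if $H^1(\bP(U),\cT(-1))=0$. It also shows that $H^j(\bP(U),\cT(-j))=0$ for all $j\geq2$. So $\cT$ is $0$-regular on a subspace of first type. In particular its $H^1$ vanishes there, and the subspaces of first type form a smooth open subscheme of the Fano scheme.

Now let $\Lambda=\bP(W)\subset X$ have dimension $k$. The blow up $Y$ of $X$ along $\Lambda$ is a quadric bundle over $B=\bP(V/W)$, with $E\cong\cO^{\oplus(k+1)}\oplus\cO(-1)$ and $q\in H^0(\Sym^2E^*\otimes\cO(1))$. A point $t\in B$ is a space $\Pi_t=W\oplus\bC p$. If $\ell$ is the coordinate along $p$, then $G|_{\Pi_t}=\ell q_t$. It follows that $N_t$ is isotropic and that $\Pi_t\subset\bT(N_t)$. Moving $p$ in the direction $v$ changes $q_t$ to first order by $3G(v,\cdot,\cdot)$. Hence the image of $\kappa_t$ is $J(N_t)$, and
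\begin{equation}\label{crit}
\kappa_t\text{ is onto}\iff N_t\text{ is zero or of first type}.
\end{equation}

\begin{lemma}\label{sard}
Let $W$ be a general point of a smooth irreducible open subscheme $\cC$ of the Fano scheme of $k$-planes, where $k\geq0$. Let $U$ be any isotropic subspace with $W\subset\bT(U)$. Then every $u\in D(W)$ agrees on $U\cap W$ with an element of $D(U)$.
\end{lemma}

\begin{proof}
Consider all triples $(W',W,U)$ with $W\in\cC$, $U$ isotropic and $W'\subset W\cap U$. Partition them into finitely many smooth locally closed subvarieties of products of Grassmannians. By generic smoothness, each of these is smooth over a dense open subset of $\cC$. So, for general $W$, the tangent vector defined by $u$ lifts to a first order deformation of the triple $(U\cap W,W,U)$. This yields $u'\in D(U)$ such that $u'-u$ maps $U\cap W$ into $W$. Since $W\subset\bT(U)$, we can correct $u'$ by an element of $\Hom(U,\bT(U))$.
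\end{proof}

\begin{proposition}\label{first}
Let $W$ be general in a component of the variety of $k$-planes of first type. Let $U\neq0$ be isotropic, with $W\subset\bT(U)$ and $\dim U/(U\cap W)\leq1$. Then $U$ is of first type. In particular $\bP(W)$ is transverse.
\end{proposition}

\begin{proof}
We may assume that $W'=U\cap W$ is a nonzero hyperplane of $U$. The restriction $D(W)\to D(W')$ is onto, as one sees by passing from $W$ to $W'$ through a chain of hyperplanes and using $H^1(\cT(-1))=0$ at each step. By Lemma \ref{sard}, $D(U)\to D(W')$ is onto. As $\cT$ is $0$-regular on $\bP(W')$, it follows that
\[
H^0(\bP(U),\cT(j))\lra H^0(\bP(W'),\cT(j))
\]
is onto for every $j\geq0$. Therefore $H^1(\bP(U),\cT(j-1))$ injects into $H^1(\bP(U),\cT(j))$ for every $j\geq0$. These groups vanish for large $j$, so $H^1(\bP(U),\cT(-1))=0$. The last assertion follows from (\ref{crit}) by taking $U=N_t$.
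\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}, parts (1) and (3)]
For (1) it suffices to find a $k$-plane of first type. We use induction on $k$, starting from a point. Take a general $(k-1)$-plane of first type. The $k$-planes of $X$ which contain it are cut out in $\bP^{n-k}$ by the $\binom{k+2}2$ coefficients of its form $q$. So there is at least one, and it is of first type by Proposition \ref{first}.

For (3), the cubics containing a fixed $\Lambda$ are the sections of the globally generated bundle $\Sym^2E^*\otimes\cO(1)$. By Bertini's theorem a general one is transverse to the strata of constant rank. The variety of pairs $(X,\Lambda)$ is irreducible, and under the stated inequality it maps onto the space of cubics (\cite{DM}, Th\'eor\`eme 2.1).
\end{proof}

\section{The planes in cubic sixfolds and fivefolds}

For isotropic $U$, the quotient $D(U)/\Hom(U,\bT(U))$ is the space of linear syzygies
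\[
\Syz(U)=\ker\bigl(U^*\otimes J(U)\lra\Sym^3U^*\bigr).
\]
It is zero for a line of second type and for a plane with $\dim J(U)=3$, because $J(U)$ is then spanned by a regular sequence. For a plane with $\dim J(U)\geq4$ we have
\begin{equation}\label{syz}
\dim\Syz(U)=3\dim J(U)-10.
\end{equation}
Indeed, three general members of $J(U)$ define a Gorenstein algebra with Hilbert function $1,3,3,1$, whose socle is killed by any further quadric.

\begin{proof}[Proof of Theorem \ref{exist}, part (2)]
Let $n=7$. Say that $U$ is {\em free} at a nonzero vector $x\in U$ if evaluation at $x$ maps $D(U)$ onto the hyperplane $\bT(\bC x)$. The image of this map has dimension at most $\dim\bT(U)+\dim\Syz(U)$. So lines of second type, and planes with $\dim J(U)\leq4$, are nowhere free.

The lines through a point of $X$ are parametrized by the intersection of a quadric and a cubic in $\bP^5$. This intersection contains a line (\cite{DM}, Th\'eor\`eme 2.1), so the planes cover $X$. Let $W$ be general in a component of the Fano scheme whose planes cover $X$. It is free at a general vector, so $\dim J(W)=5$ and $\bT(W)=W$. By (\ref{syz}) the Fano scheme is smooth at $W$, of the expected dimension $5$.

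The annihilator of $J(W)$ is spanned by a tensor $\xi\in\Sym^2W$ of rank $2$ or $3$. Suppose that the rank is $2$. Then $\xi$ is supported on a line of second type. These lines form a family of dimension at most $n-3=4$ (\cite{CG}, Corollary 7.6), so $W$ has a nonzero first order deformation which contains that line. It is represented by $\lambda\otimes v\in D(W)$ with $0\neq\lambda\in W^*$ and $v\notin W$. This forces $v\in\bT(W)=W$, a contradiction.

So $\xi$ has rank $3$. The five quadrics of $J(W)$ then generate the Gorenstein ideal apolar to a smooth conic. Their syzygies are generated by the columns of a $5\times5$ skew matrix of linear forms \cite{BE}. Hence $\cT$ is globally generated on $\bP(W)$, that is, $W$ is free everywhere.

A subspace $U\subset N_t$ of dimension at least $2$ meets $W$, so it is free at some vector by Lemma \ref{sard}. It cannot have dimension $3$, because $\Pi_t\subset\bT(U)$ gives $\dim J(U)\leq4$. Thus $\dim N_t\leq2$, and $N_t$ is not a line of second type. We conclude by (\ref{crit}).
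\end{proof}

An {\em Eckardt point} is a point $e\in X$ at which $G(e,\cdot,\cdot)$ has rank $2$. In suitable coordinates $e=[1:0:\dots:0]$ and $G=x_0^2x_1+G'(x_1,\dots,x_n)$. The reflection $x_0\mapsto-x_0$ preserves $G$. For $n=6$, the planes through $e$ are the cones over the lines of a smooth cubic threefold. They form an irreducible surface of degree $45$ \cite{CG}.

\begin{proposition}\label{five}
A smooth cubic fivefold contains a plane whose quadric bundle is admissible if and only if it is not the Fermat cubic.
\end{proposition}

\begin{proof}
Here $n=6$. For isotropic $U$ we have $\dim U\leq\dim J(U)\leq7-\dim U$, so $X$ contains no $\bP^3$.

{\em Step 1. The planes with $\dim J(U)=3$ form a family of dimension at most $1$.} For such a plane, all elements of $D(U)$ take their values in the $4$-dimensional space $\bT(U)$. A larger family would therefore sweep out a threefold, with tangent space $\bP(\bT(U))$ at a general point. This $\bP^3$ would contain the infinitely many planes of the family through that point, and would lie in $X$.

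At every other plane, $\bT(U)=U$ and the Fano scheme is smooth of dimension $2$ by (\ref{syz}). So the Fano scheme is generically reduced, of pure expected dimension $2$. Its degree is $2835=63\cdot45$ \cite{DM}. Let $W$ be general in a component $\cC$, and put $\Lambda=\bP(W)$.

{\em Step 2. If $\Lambda$ contains infinitely many lines of second type, then $\cC$ is the surface of planes through an Eckardt point.} These lines are the supports of the singular members of the pencil $J(W)^\perp\subset\Sym^2W$. So all members are singular, and none is a square. Such a pencil has the form $e\cdot W'$ with $W=\bC e\oplus W'$. Thus $G(e,W',\cdot)=0$ and $J(W)=\langle x^2,xy,y^2,z^2\rangle$, where $x$ and $y$ vanish at $e$.

The space $\Syz(W)$ is spanned by the two syzygies of $x^2,xy,y^2$. Hence $u(e)\in W$ for all $u\in D(W)$. As $W$ moves in $\cC$, the velocity of $e$ therefore lies in $\bC e\oplus W'$, so the hyperplane $G(e,e,\cdot)=0$ is constant. Since the Gauss map of $X$ is finite, the point $e$ is constant.

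Let $N$ be the kernel of $G(e,\cdot,\cdot)$. The lines $\bP(W')$ form a two-dimensional family in $X\cap\bP(N)$. If $\dim N\leq4$, then $X\cap\bP(N)$ contains a plane, and this plane spans with $e$ a $\bP^3$ in $X$. So $\dim N=5$ and $e$ is an Eckardt point.

{\em Step 3. Otherwise $\Lambda$ is admissible.} Since $\bT(W)=W$, the form $q_t|_W$ is never zero, and the conic which it defines determines $t$. In particular $\Delta_4$ is empty. For $t\in\Delta_3$ we would have $\dim J(N_t)=3$ and $\Pi_t=\bT(N_t)$, so $N_t$ would determine $\Lambda$. By Step 1, $\Delta_3$ is empty for general $\Lambda$.

Suppose that $\Delta_2$ contains a curve. We obtain an irreducible family of dimension at least $3$, dominating $\cC$, of triples $(\Lambda,P,P')$ of distinct planes whose union is the section of $X$ by a $\bP^3$. The Fano scheme is a surface, so a general triple also moves with $P$ fixed. The corresponding point of corank $2$ for the projection from $P$ is then not isolated, whereas a transverse point of corank $2$ in $\bP^3$ is isolated. By (\ref{crit}), the line $\Lambda\cap P'$ is of second type. The same holds for $\Lambda\cap P$. This leaves finitely many possibilities for the conic $\Lambda\cap(P\cup P')$, hence for $t$, a contradiction.

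{\em Step 4. Conclusion.} If no plane is admissible, then $X$ has at least $63$ Eckardt points. Their reflections preserve $G$, so they generate a finite group. Some irreducible factor $\Gamma$ of this group, acting on a subspace $V_1$ of dimension $s\leq7$, contains at least $9s$ of them. In particular $s\geq2$. Let $V_0$ be the fixed space of the whole group. On $V_0\oplus V_1$, which is the fixed space of the other factors, $G$ is nonsingular. There it has the form
\[
G_0(y)+\lambda(y)g_2(x)+g_3(x),\qquad y\in V_0,\ x\in V_1,
\]
where $g_2$ and $g_3$ are invariants of $\Gamma$ of degrees $2$ and $3$. Nonsingularity forces $g_3\neq0$.

By the classification \cite{ST}, the irreducible groups generated by reflections of order two which have a cubic invariant are $\mathfrak S_{s+1}$, $G(3,3,s)$ and $G(p,p,3)$. They contain $\binom{s+1}2$, $3\binom s2$ and $3p$ reflections respectively. The first has too few. For the last we would need $p\geq9$, and then $g_2=0$ and $g_3$ is a multiple of $x_1x_2x_3$, which makes $G$ singular. So $\Gamma=G(3,3,7)$, whose only cubic invariant is the Fermat form.

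Conversely, the Fermat cubic has $63$ Eckardt points, with distinct tangent hyperplanes. By the degree count, each of its planes passes through one of them. For such a plane $q=x_1x_0^2\oplus q'$, where $x_1$ is a linear form on $B$. Then $\Delta_2$ contains the locus $x_1=\det q'=0$, which has codimension at most $2$.
\end{proof}

\section{The integral cohomology of a quadric bundle}

Let $f:Y\to B$ be a quadric bundle of relative dimension $k\geq1$. Put
\[
K=Rf_*\bZ_Y[m]\cong\bD K,\qquad A=\bigoplus_{j=0}^{r-1}\bZ_B[m-2j].
\]
The classes $\zeta^j$ define a morphism $\alpha:A\to K$. Its dual
\[
\beta:K\lra\bD A=\bigoplus_{j=0}^{r-1}\bZ_B[m-2(k-j)]
\]
has components $x\mapsto f_*(\zeta^j.x)$. For degree reasons there are no nonzero morphisms from $A$ to $\bD A$ or to $\bD A[-1]$. Hence $\alpha$ lifts uniquely to $M=\mathrm{Cone}(\beta)[-1]$. Let $\cP$ be the cone of the lift. The octahedral axiom gives the second of the triangles
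\begin{equation}\label{tri}
A\lra M\lra\cP,\qquad \bD A[-1]\lra\cP\lra\bD M.
\end{equation}

\begin{lemma}\label{stalk}
At a point $t$ of corank $c$, the stalks of $M$ and $\cP$ lie in degrees at most $c-b$. If $c\geq2$, then $\cH^{c-b}(\cP)_t\neq0$. On $B\setminus\Delta_2$, the complex $\cP$ is $\pi_*\bZ[d]$ if $k$ is even and $\cL[d]$ if $k$ is odd.
\end{lemma}

\begin{proof}
We undo the shift by $m$, so that the degree $c-b$ becomes $k+c$. If $q_t=0$, then $Y_t=\bP^{k+1}$ and $k+c=2k+2$, and the assertions about $t$ are clear.

Otherwise $Y_t$ is a quadric of dimension $k$ with vertex $\bP^{c-1}$. It has a cell decomposition, so its homology is free and lies in even degrees. For $0\leq j\leq k$, the group $H_{2j}(Y_t)$ has the following basis:
\begin{itemize}
\item a $j$-plane, if $2j<k+c$;
\item two $j$-planes whose sum is the class of a linear section, if $2j=k+c$;
\item a linear section, if $2j>k+c$.
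\end{itemize}
Thus $\alpha_t$ is an isomorphism in degrees $<k$. In degree $2j>k$, the map $\beta_t$ is evaluation on the linear section of dimension $j$, as one sees by specializing from a smooth fiber. It is bijective if $2j>k+c$. It is onto with kernel $\bZ$ if $2j=k+c$. It is injective with cokernel $\bZ/2$ if $k<2j<k+c$, and this cokernel contributes to $M$ in degree $2j+1\leq k+c$. This proves the first two assertions.

Suppose now that $c\leq1$. For odd $k$, all that remains is the kernel in degree $2r$ at the points of corank one. The exchange of the two families of $r$-planes acts on it by $-1$, so we obtain $\cL$. For even $k$, all that remains is $R^kf_*\bZ$. On a smooth fiber it has as a basis the classes $P,P'$ of the two families. At a point of corank one it is generated by $\zeta^r$, which restricts to $P+P'$ on nearby fibers. So it is $\pi_*\bZ$.
\end{proof}

\begin{proposition}\label{IC}
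The complex $\cP$ is perverse. It is isomorphic to $\pi_*IC_S(\bZ)$ for even $k$, or to $IC_Q(\cL)$ for odd $k$, if and only if $f$ is admissible.
\end{proposition}

\begin{proof}
Let $\iota:\Sigma\to B$ be a stratum on which the corank is $c$. The complexes $\iota^*M$ and $\iota^*A[1]$ lie in degrees at most $c-b$. By duality and (\ref{tri}), $\iota^!\cP$ lies in degrees at least $b-c-2\dim\Sigma$. Since $\dim\Sigma\leq b-c$, the complex $\cP$ is perverse.

If $f$ is admissible and $\Sigma\subset\Delta_2$, then $\dim\Sigma<b-c$. So $\iota^*\cP$ lies in degrees $<-\dim\Sigma$ and $\iota^!\cP$ in degrees $>-\dim\Sigma$. These conditions determine $\cP$ from its restriction to $B\setminus\Delta_2$. They also hold for $IC_Q(\cL)$ and, since $\pi$ is finite, for $\pi_*IC_S(\bZ)$. Lemma \ref{stalk} now gives the isomorphism.

If $f$ is not admissible, some stratum of corank $c\geq2$ has dimension $b-c$. On it $\cH^{c-b}(\cP)\neq0$, which violates the support condition.
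\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Since $H^*(B)$ is torsion-free, the kernel of $\beta$ on $H^m(Y)$ is $I^\perp$. Moreover $\alpha$ is injective on cohomology in all degrees. Indeed, if $\sum_{j\leq s}\zeta^j.f^*x_j=0$, then multiplying by $\zeta^{k-s}$ and applying $f_*$ gives $2x_s=0$. The triangles defining $M$ and $\cP$ therefore give two surjections
\begin{equation}\label{surj}
I^\perp\longleftarrow\bH^0(B,M)\lra\bH^0(B,\cP).
\end{equation}

We compare the forms, and for this we may use rational coefficients. The complexes $A$ and $\bD A$ lie in negative and positive perverse degrees respectively, so $M={}^p\tau_{\leq0}K$ and $\cP={}^pH^0K$. Hence the composition $M\to K\cong\bD K\to\bD M$ factors through a unique morphism $\cP\to\bD\cP$. This defines a form on $\bH^0(B,\cP)$ whose pull-back under (\ref{surj}) agrees with that of the cup-product of $Y$. By Proposition \ref{IC}, the morphism $\cP\to\bD\cP$ is determined by its restriction to $Q^\circ$, where we now compute it.

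For even $k$ it is the intersection form of the fiber. Two $r$-planes of a smooth quadric of dimension $2r$ which meet in one point belong to the same family exactly when $r$ is even. So $P.i^rP=1$ and $P.i^{r+1}P=0$, and the form on $IH^d(S)$ is $a.(i^*)^ra'$.

For odd $k$, (\ref{local}) exhibits $Y$ locally as the product of a polydisc and a family of quadrics over a disc, with total space of dimension $2r$. Let $P,P'$ be the classes in this total space of the two families of $r$-planes of the central fiber. The class $P+P'$ moves to a nearby fiber, so $P.P=-P.P'$. Two $r$-planes which meet only at the vertex do so transversally, and they belong to the same family exactly when $r$ is even. Hence $P.P=(-1)^r$. In particular $P$ gives a generator of the stalk of $\cL$, and the form on $IH^d(Q,\cL)$ is $(-1)^ra.a'$.

In both cases, Poincar\'e duality for rational intersection cohomology shows that the radical of $\bH^0(B,\cP)$ is its torsion subgroup. Dividing the three groups in (\ref{surj}) by their radicals gives the required isometry.

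Finally, after tensoring with $\bQ$ the perverse truncations of $K$ underlie complexes of mixed Hodge modules \cite{Sa}. The Hodge module $\cP$ is pure of weight $m$, and it is the intersection complex of a variation of type $(r,r)$. So the isometry is a morphism of Hodge structures of type $(r,r)$.
\end{proof}

\section{The main theorem}

We return to the blow up $\epsilon:Y\to X$ along $\Lambda$. We assume that $n\geq2k+2$ and that the quadric bundle is admissible. Let $h$ denote the hyperplane class of $B=\bP^{n-k-1}$ and its pull-backs. The variety $\bP(E)\subset\bP^n\times B$ is the blow up of $\bP^n$ along $\Lambda$. Its exceptional divisor has class $\zeta-h$, and $Y$ has the very ample class $2\zeta+h$.

\begin{lemma}\label{cubic}
The map $\epsilon^*$ identifies $H^m(X)^0$ with the vanishing cohomology of $Y\subset\bP(E)$, and embeds it isometrically in $H(Y/B)$. For odd $m$ this embedding is an isomorphism. If $n\neq2k+3$, then $H^m(X,\bQ)^0$ is the kernel of $h$ on $\bH^0(B,\cP)\otimes\bQ$.
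\end{lemma}

\begin{proof}
For odd $m$ we have $H^m(Y)=H^m(X)$, $I=0$ and $H^{m+2}(Y)=0$, and the lemma follows.

Let $m$ be even, so that $m\geq2k+2$. A primitive class $x$ restricts to zero on $\Lambda$. Hence $\epsilon^*x$ is killed by $\zeta$ and by $\zeta-h$, which generate the cohomology of $\bP(E)$. So it is a vanishing class and lies in $I^\perp$. The Betti numbers are $b_m(Y)=b_m(X)+k+1$ and $b_m(\bP(E))=k+2$. Since $\epsilon^*H^m(X)^0$ is saturated, it is the whole vanishing cohomology. It is nondegenerate, so it embeds in $H(Y/B)$. As $I$ is isotropic of rank $r$, the embedding has corank $k+2-2r$.

Suppose that $m\geq2k+4$, and use rational coefficients. Then $\alpha$ is injective and $\beta$ is onto in every degree. It follows that $h$ kills the image of $H^m(X,\bQ)^0$ in $\bH^0(B,\cP)$, and that
\[
\dim\bH^{-2}(B,\cP)=b_{m-2}(Y)-2r=k+2-2r.
\]
By the hard Lefschetz theorem for intersection cohomology \cite{BBD}, the map $h:\bH^0(B,\cP)\to\bH^2(B,\cP)$ has this rank. So its kernel is $H^m(X,\bQ)^0$.
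\end{proof}

We define $\psi:IH^d(S)\to H(Y/B)$ by Theorem \ref{bundle}, composing for odd $k$ with the map induced by $\pi_*\bZ\to\cL$. The latter sends the two sheets to opposite generators. Hence
\begin{equation}\label{form}
\psi(a).\psi(a')=
\begin{cases}
(-1)^r(a.a'-a.i^*a')&\text{if $k$ is odd},\\
a.(i^*)^ra'&\text{if $k$ is even}.
\end{cases}
\end{equation}
Over $\bQ$, the map $\psi$ is injective for even $k$, and for odd $k$ its kernel is the invariant part.

Let $S^{sm}$ be the smooth locus of $S$, and let $C\subset H^d(S',\bQ)$ be the space of classes which restrict to zero on $S'\setminus S^{sm}$. This is the image of $H^d_c(S^{sm},\bQ)$. By the decomposition theorem \cite{BBD}, the direct image of $\bQ_{S'}[d]$ is the sum of $IC_S(\bQ)$ and a complex supported on $S\setminus S^{sm}$. A class with compact support in $S^{sm}$ has no component in the second summand. So $C$ is also the image of $H^d_c(S^{sm},\bQ)$ in $IH^d(S,\bQ)$. This identification respects the Hodge structures, the forms, the involution and the kernel of $h$. In particular $\psi$ is defined on $C$.

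\begin{definition}\label{defprim}
The {\em primitive cohomology} $H^d(S',\bZ)^0$ is the group of classes $a\in H^d(S',\bZ)/\tors$ which lie in $C$ and satisfy $h.a=0$ in rational cohomology. If $n=2k+3$ we impose one further linear condition, namely $\psi(a)\in H^m(X,\bQ)^0$.
\end{definition}

For cubic fourfolds, the further condition takes the place of the orthogonality to the Pl\"ucker class which is required in \cite{I}. In all cases Lemma \ref{cubic} gives
\begin{equation}\label{into}
\psi\bigl(H^d(S',\bZ)^0\bigr)\subset H^m(X,\bQ)^0.
\end{equation}

The decomposition theorem is not available over $\bZ$. To pass from $S$ to $S'$ integrally, we show that the primitive classes can be kept away from the singularities.

\begin{proposition}\label{van}
Suppose that $\Lambda$ is transverse, and put $S_1=S\setminus\pi^{-1}(\Delta_2)$. Every element of $H^m(X,\bZ)^0$ is the image under $\psi$ of a class in $H^d_c(S_1,\bZ)$ which is killed by $h$.
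\end{proposition}

\begin{proof}
Let $R\subset H(Y/B)$ be the image of the group of such classes. The transverse members of $|2\zeta+h|$ form a nonempty Zariski open set $\Omega$. The strata of constant corank form a Whitney stratification of $B\times\Omega$, and each of them is submersive over $\Omega$. The complexes of Section 3, and the extension by zero of $\pi_*\bZ_{S_1}$, can be formed over $B\times\Omega$. They are constructible for this stratification and commute with restriction to the fibers. By Thom's first isotopy lemma (\cite{GM}, I.1.5), their cohomology groups form local systems on $\Omega$, and $\psi$ and $h$ are morphisms of local systems. So $R$ is a local subsystem of $H(Y/B)$.

The integral vanishing cohomology is generated by the vanishing cycles, and these are conjugate up to sign under monodromy (\cite{V2}, Chapters 2 and 3). The fundamental group of $\Omega$ maps onto that of the set of all smooth members. It is therefore enough to find one member of $\Omega$ and one vanishing cycle which lies in $R$.

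The pairs $(Y_0,y)$, where $y$ is a singular point of $Y_0\in|2\zeta+h|$, form an irreducible variety. For a general pair, $y$ is an ordinary double point and the quadric through $y$ has corank one. Indeed, both conditions are open, and they hold for
\[
G=z_0(z_1^2+\dots+z_n^2),\quad \Lambda=\{z_0=z_{k+2}=\dots=z_n=0\},\quad y=[1:0:\dots:0].
\]
Take a general pair. Choose a small ball $B'\subset B$ around $f(y)$ and a subbundle $E'\subset E|_{B'}$ of rank $k+1$ on which the form of every member near $Y_0$ is nondegenerate. Let $Y\in\Omega$ be such a member. Then $B'$ misses $\Delta_2$. For odd $k$ the cover $\pi$ is trivial over $Q\cap B'$, since the rulings of $q|_{E'}$ extend it to an \'etale cover of $B'$.

The vanishing cycle $\delta$ at $y$ has compact support in $f^{-1}(B')$. We have $\bH^0_c(B',\bD A)=0$, because $m-2k+2j<2b$ for $j<r$. So $\delta$ lifts to $\bH^0_c(B',M)$, and its class in $H(Y/B)$ comes from $\bH^0_c(B',\cP)$. By Lemma \ref{stalk} and the choice of $B'$, this group is a quotient of $H^d_c(\pi^{-1}(B'),\bZ)$. As $h$ vanishes on $B'$, we obtain $\delta\in R$.
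\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{into}) and Proposition \ref{van}, the image of $H^d(S',\bZ)^0$ contains $H^m(X,\bZ)^0$ with finite index. By (\ref{form}), the intersection form takes integer values on this image. So the square of the index divides the discriminant of $H^m(X,\bZ)^0$, which is $1$ for odd $m$ and $\pm3$ for even $m$. The index is therefore $1$, and $\psi$ maps $H^d(S',\bZ)^0$ onto $H^m(X,\bZ)^0$.

For odd $k$, the kernel and the form have already been computed. For even $k$ the map $\psi$ is injective. In this case the invariant part of $IH^d(S,\bQ)$ is $H^d(\bP^d,\bQ)$, on which $h$ is injective. So $i^*a=-a$ for every primitive $a$, and (\ref{form}) becomes $\psi(a).\psi(a')=(-1)^ra.a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
If $m\geq6$, then $X$ contains a transverse plane by Theorem \ref{exist}. We take $T=S'$ and $\phi=\psi^{-1}$ in Theorem \ref{main}.

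Let $m=5$, and suppose that $X$ is not the Fermat cubic. By Proposition \ref{five} it contains an admissible plane. Theorem \ref{bundle} and Lemma \ref{cubic} identify $H^5(X)$ with $IH^3(S)/\tors$. This reverses the sign of the form, since $i^*=-1$. The threefold $S$ has isolated singularities, and at these points $\cH^0(IC_S(\bZ))$ vanishes. So $H^3_c(S^{sm},\bZ)\to IH^3(S,\bZ)$ is onto. Hence $IH^3(S)/\tors$ is identified with a lattice of integral classes in $C$, and again we take $T=S'$.

For the Fermat fivefold, say that an integer $e$ {\em occurs} if there are $T$ and $\phi$ with $\phi(x).\phi(x')=e\,x.x'$. Taking disjoint unions shows that these integers are closed under addition. The integer $-2$ occurs, by Theorem \ref{main} for $k=1$ with $\phi(\psi(a))=a-i^*a$. So it suffices to show that a positive odd integer occurs.

The group $\mu_3^7$ acts on $H^5(X,\bC)$ through distinct nontrivial characters, as the monomial basis of the Jacobian ring shows. Hence $3^7H^5(X)$ is contained in an orthogonal direct sum of Hodge substructures of $H^5(X)$ of rank $2$. Each of them is a Tate twist of $H^1(F)$ for an elliptic curve $F$, with an integer multiple of the usual form. Let $\Sigma$ be the blow up of $\bP^2$ at a point. It has divisor classes of squares $1$ and $-1$, so every integer multiple of the form of $F$ is realized in $H^3$ of a disjoint union of copies of $F\times\Sigma$. Thus $3^{14}$ occurs, and so does $-1$.

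It remains to construct $Z$. Project the components of $T$ birationally onto distinct subvarieties of codimension $2$ in $\bP^m$. By Hironaka's theorems, after a sequence of blow ups of $\bP^m$ their proper transforms are smooth and disjoint, and their union $T'$ has a birational morphism to $T$. Let $Z$ be the further blow up along $T'$. Then $H^m(Z)$ contains $H^{m-2}(T')(-1)$ with the opposite of its form, and $H^{m-2}(T)$ embeds isometrically in $H^{m-2}(T')$. Composing these maps with $\phi$ gives the required embedding.
\end{proof}

\end{document}
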